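\documentclass[10pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\proof}[1][Proof]{\noindent{\it #1.\ }}
\def\endproof{\hfill\ensuremath{\square}\par\medskip}
\newcommand{\defn}{\noindent{\bf Definition.\ }}

\newenvironment{declare}[1]{\trivlist
   \item[\hskip\labelsep{\bfseries #1.}]\itshape}{\endtrivlist}
\newenvironment{lemma}{\begin{declare}{Lemma}}{\end{declare}}
\newenvironment{corr}{\begin{declare}{Corollary}}{\end{declare}}
\newenvironment{prop}{\begin{declare}{Proposition}}{\end{declare}}
\newenvironment{theorem}{\begin{declare}{Theorem}}{\end{declare}}

\def\punkt{\par\medskip\refstepcounter{subsection}%
           \noindent{\bf\thesubsection.\ }}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
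\newcommand{\fm}{\mathfrak m}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\calo}{\mathcal O}
\newcommand{\bs}{\bar\sigma}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\av}{\operatorname{av}}

\begin{document}

\begin{center}
{\Large\bf Proportionality for trianalytic subvarieties\\[2mm]
of hyperk\"ahler manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\hspace{0.12\linewidth}
\begin{minipage}[t]{0.76\linewidth}
Let $X$ be a simple compact hyperk\"ahler manifold of any deformation
type, and let $Z$ be a normalized trianalytic subvariety of positive
dimension, with normal bundle $N$. We prove that the slope of
$c_2(Z)+3c_2(N)$ is at most the slope of $c_2(X)$. Equality holds
exactly when $Z$ is a component of the fixed locus of a symplectic
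isometric involution of $X$. Thus one characteristic number detects a
global symmetry. For every such component we show that the holonomy
of $N$ is a product of full symplectic groups. We deduce a sharp lower
bound for the volume of a rigid trianalytic K3 surface. We also extend
the Hitchin--Sawon formula to the fixed components of all symplectic
automorphisms of finite order.
\end{minipage}

\tableofcontents

\section{Introduction}

A closed subset of a hyperk\"ahler manifold is {\bf trianalytic} when
each complex structure of the twistor sphere makes it an analytic
subset. Verbitsky showed that a generic deformation of a compact
hyperk\"ahler manifold has no other subvarieties \cite{VerTrian}, and
that the normalization of a trianalytic subvariety is again a
hyperk\"ahler manifold \cite{VerDesing}. One would like to know which
subvarieties occur, and for what reason.

Kaledin and Verbitsky took up this problem for the generalized Kummer
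varieties in \cite{KV1}, where they asserted that generically there
are no non-trivial examples. They withdrew the assertion in
\cite{KV2}. The involution $-1$ of the torus acts on the Kummer
variety, and its fixed locus has trianalytic components of positive
dimension. The subvarieties of generic deformations of Kummer
varieties were studied further in \cite{KV2}, \cite{GK} and
\cite{Kur}, and the fixed loci of involutions on the two series of
Beauville \cite{Beau} were described in \cite{KMO}. These papers work
with explicit models of the ambient manifold. For an arbitrary
manifold, Soldatenkov and Verbitsky \cite{SV} found restrictions on
the subvarieties which survive in every deformation. The recent
advances in classification, such as \cite{EM} and \cite{FWZ}, go
through Lagrangian fibrations and need a lower bound on $b_2$.

Here we prove a numerical law which holds for every trianalytic
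subvariety, every metric and every deformation type, and whose
extremal cases are precisely the fixed components of involutions.
Let $M$ be a compact hyperk\"ahler manifold of complex dimension $2k$
with holomorphic symplectic form $\sigma$. Call
$$
\nu_M(c)=k\,\frac{\int_M c\,(\sigma\bs)^{k-1}}{\int_M(\sigma\bs)^k}
$$
the {\bf slope} of a class $c\in H^4(M)$. If $X$ is simple and $Z$ is
the normalization of an irreducible trianalytic subvariety, neither a
point nor $X$, then
$$
\nu_Z\bigl(c_2(Z)+3c_2(N)\bigr)\le\nu_X\bigl(c_2(X)\bigr).
$$
If equality holds, then the subvariety is smooth and rigid, and the
geodesic reflection in it extends to an isometry of the whole of $X$
(Theorem~\ref{main}). The statement resembles the relative
proportionality theorem for curves in ball quotients and Shimura
varieties, where equality singles out the totally geodesic curves
(see \cite{MVZ}). A trianalytic subvariety is totally geodesic to begin
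with, and equality now produces a symmetry. In general Riemannian
geometry a reflection is an isometry only if infinitely many
conditions on the derivatives of the curvature hold \cite{CV}. In our
situation one equation between characteristic numbers implies all of
them.

The proof also determines the holonomy of the normal bundle to a fixed
component of any symplectic involution. Two corollaries bound the
volume of trianalytic K3 surfaces and restrict the subvarieties of
generic deformations (\ref{k3}, \ref{generic}). Finally, the equality
for involutions is the first of a series of identities, one in each
degree, valid for automorphisms of any order (Theorem~\ref{higher}).
For the identity automorphism these are the formulas of Hitchin--Sawon
\cite{HS} and Nieper-Wi{\ss}kirchen \cite{NW}.

We do not obtain a classification of trianalytic subvarieties. In
particular, we do not decide whether a new deformation type can occur
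among them.

\subsection{Idea of the proof}

The curvature of $X$ is a symmetric $4$-tensor $\Psi$ on the
holomorphic tangent bundle. Along $Z$ this bundle splits as
$T\oplus N$. The components of $\Psi$ with at least one tangent index
are the curvature of $Z$, the curvature $F$ of $N$, and a tensor
$C\in T^*\otimes\Sym^3N^*$.

Contracting two copies of $\Psi$ along three indices gives a closed
$(0,2)$-form on $X$, the form attached by Rozansky and Witten \cite{RW}
to the theta graph. Since $H^2(X,\calo)$ is a line, the trace of this
form, divided by the dimension, has the same mean value on $Z$ as on
$X$. This gives the inequality, with a multiple of $\|C\|^2$ as the
defect.

Suppose that $C=0$. The purely normal part of $\Psi$ then solves a
Poisson equation on $Z$ whose right-hand side is quadratic in $F$. As
$Z$ is compact, this forces the moment map of the holonomy
representation of $N$ to take isotropic values. Only the standard
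representations of symplectic groups have this property. They have no
invariant polynomials.

We then go through the covariant derivatives of $\Psi$ in turn. The
first component which is not preserved by the reflection solves a
Dirac equation on $Z$, so it is parallel. It is thus an invariant
polynomial on $N$, and it vanishes. The same induction shows that a
flat summand of $N$ would split $X$. Since the metric is real
analytic, the reflection extends to $X$.

\section{Definitions and statements}

\punkt Throughout, $X$ is a compact hyperk\"ahler manifold of complex
dimension $2n$, with a fixed metric and a fixed induced complex
structure. We assume that $X$ is {\em simple}: it is simply connected,
and $H^{2,0}(X)$ is spanned by the symplectic form $\sigma$.
Equivalently, the holonomy group of $X$ is $Sp(n)$ \cite{Beau}. By an
{\em automorphism} of $X$ we mean an isometry which commutes with the
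quaternions. Such maps have finite order. Conversely, a holomorphic
transformation of finite order which preserves $\sigma$ is an
automorphism for the Ricci-flat metric in any invariant K\"ahler class.

\punkt Let $Z_0\subset X$ be an irreducible trianalytic subvariety of
complex dimension $2k$, and let $Z$ be its normalization. By
\cite{VerDesing} and \cite[Corollary 5.4]{VerSubvar}, $Z$ is a smooth
compact hyperk\"ahler manifold, and $Z\to X$ is a totally geodesic
isometric immersion compatible with the quaternions. We denote by $N$
its holomorphic normal bundle, with the induced connection. We call
$Z$ {\em rigid} if $H^0(Z,N)=0$. The manifold $Z$ need not be simple.
For instance, it may be a torus.

\medskip

\defn For $k>0$ and $c\in H^4(Z)$, the {\em slope} of $c$ is
$$
\nu_Z(c)=k\,\frac{\int_Z c\,(\sigma\bs)^{k-1}}{\int_Z(\sigma\bs)^k},
$$
where $\sigma$ is pulled back from $X$. We put $\nu(Z)=\nu_Z(c_2(Z))$.

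\medskip

The definition applies to $Z=X$ as well. Rescaling $\sigma$ multiplies
all slopes by the same positive number.

\punkt\label{main} The main result is the following.

\begin{theorem}
Let $Z_0\subset X$ be an irreducible trianalytic subvariety of
dimension $2k$, where $0<k<n$.
\begin{enumerate}
\item We have
\begin{equation}\label{ineq}
\nu_Z\bigl(c_2(Z)+3c_2(N)\bigr)\le\nu(X).
\end{equation}
\item Equality holds if and only if $Z_0$ is a connected component of
the fixed locus of an automorphism of $X$ of order two.
\item In the case of equality, $N$ is an orthogonal sum of parallel
subbundles $N_1,\dots,N_s$ of ranks $2r_1,\dots,2r_s$, and its
holonomy group is the whole of $Sp(r_1)\times\dots\times Sp(r_s)$. The
$N_i$ are stable and pairwise non-isomorphic, and $Z$ is rigid. The
automorphisms of $X$ which fix $Z_0$ pointwise form the group
$(\Z/2)^s$, which acts by independent signs on the $N_i$.
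\end{enumerate}
\end{theorem}

\noindent Sections~\ref{sec.ineq}--\ref{sec.proof} contain the proof.

\punkt\label{higher} Let $\gamma$ be any automorphism of $X$, and let
$Z$ be a component of its fixed locus. Split $N$ into the eigenbundles
of $\gamma$. Let $y_a$ run through their Chern roots, and let
$e^{i\theta_a}$ be the eigenvalue belonging to $y_a$. Put
$$
v_\gamma=\td(Z)^{1/2}\prod_a
\left(\frac{\sinh(i\theta_a/2)}{\sinh((y_a+i\theta_a)/2)}\right)^{1/2}
\in H^*(Z,\C),
$$
where the square roots have constant term $1$.

\begin{theorem}
If $\dim Z=2k$, then
$$
\int_Z v_\gamma\,e^{\sigma+\bs}
=\left(1+\frac{\nu(X)}{24}\right)^k\int_Z e^{\sigma+\bs}.
$$
\end{theorem}

\noindent This is proved in Section~\ref{sec.higher}. Since $\sigma$
can be rescaled, it amounts to $k$ separate identities. For an
involution $v_\gamma=1+\frac1{24}(c_2(Z)+3c_2(N))+\cdots$, and the
first identity is the equality in \eqref{ineq}. So, by
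Theorem~\ref{main}, a trianalytic subvariety which satisfies this
first identity satisfies all the others.

\punkt\label{k3} We give two consequences of Theorem~\ref{main}.

\begin{corr}
Let $n\ge2$, and assume that $Z$ is a rigid K3 surface. Then
$$
\nu(X)\int_Z\sigma\bs\ \ge\ 12(n+1)+3\dim H^1(Z,N),
$$
with equality if and only if $Z_0$ is a fixed component of an
automorphism of order two.
\end{corr}

\proof The bundle $N$ is symplectic of rank $2n-2$, so $H^2(Z,N)$ is
dual to $H^0(Z,N)=0$. The Riemann--Roch formula gives
$\int_Zc_2(N)=4(n-1)+\dim H^1(Z,N)$. Substitute this and
$\int_Zc_2(Z)=24$ into \eqref{ineq}.
\endproof

For example, let $X$ be deformation equivalent to a generalized Kummer
variety. Normalize $\sigma$ by $q(\sigma,\bs)=1$, where $q$ is the
Beauville--Bogomolov form. Then $\nu(X)=6(n+1)$ by the computations of
\cite{Saw}. Hence, for every metric, a rigid trianalytic K3 surface
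has $\int_Z\sigma\bs\ge2$, and a surface which attains this value is
fixed by an involution.

The value $2$ is attained on the Kummer variety of a torus $A$
whenever $n-1=l(l+1)/2$. Take the subschemes $\{x,-x\}\cup\eta$, where
$\eta$ is defined by the $l$-th power of the maximal ideal $\fm$ of
$0\in A$. The involution $-1$ acts by $-1$ on the tangent space
$\operatorname{Hom}(\fm^l/\fm^{l+1},\fm^{l-1}/\fm^l)$ to the Hilbert
scheme at $\eta$. Thus these subschemes are dense in a fixed component
$Z$, the Kummer surface of $A$. The map $A\dashrightarrow Z$ has degree
$2$ and pulls $\sigma$ back to $2\sigma_A$, where
$\int_A\sigma_A\bs_A=1$. Therefore $\int_Z\sigma\bs=2$.

\punkt\label{generic} The second consequence concerns the manifolds for
which $c_2(X)$ is a multiple of the class $q^\vee\in\Sym^2H^2(X)$ dual
to $q$. This condition is studied in \cite{BS}. Put $b=b_2(X)$.

\begin{corr}
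Assume that $c_2(X)$ is a multiple of $q^\vee$, that $0<k<n$, and that
the class of $Z_0$ stays of Hodge type on all small deformations of
$X$. Then
$$
\nu(Z)\ge\frac{b+3k-n-2}{b+2n-2}\,\nu(X).
$$
In particular, $Z$ is not flat if $b+3k>n+2$. If $Z$ is a rigid K3
surface, then $b\le n+5$, and for $b=n+5$ it is a fixed component of an
involution.
\end{corr}

\proof By the Fujiki relations \cite[Corollary 23.17]{GHJ}, the
polynomial $\int_Z\alpha^{2k}$ on $H^2(X)$ is a multiple of
$q(\alpha)^k$. Applying the Laplacian of $q$ and setting
$\alpha=\sigma+\bs$ gives $\nu_Z(q^\vee)=(b+2k-2)/q(\sigma,\bs)$. The
same holds on $X$ with $n$ in place of $k$. Hence
$$
\nu(Z)+\nu_Z(c_2(N))=\frac{b+2k-2}{b+2n-2}\,\nu(X).
$$
Use this to eliminate $c_2(N)$ from \eqref{ineq}. This gives the
inequality, and $\nu(X)>0$ by Lemma~\ref{chern} below. Now let $Z$ be a
rigid K3 surface. Then $\nu(Z)=24/\int_Z\sigma\bs\le2\nu(X)/(n+1)$ by
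Corollary~\ref{k3}. Thus $(n+1)(b+1-n)\le2(b+2n-2)$, which means that
$b\le n+5$. Equality here forces equality in \eqref{ineq}.
\endproof

\section{Reduction to the vanishing of a cubic tensor}\label{sec.ineq}

\punkt\label{spinors} We use the spinor description of the curvature
(see \cite{RW}, \cite{HS}). The complexified tangent bundle of $X$ is
$E\otimes H$. Here $H$ is a trivial bundle with a parallel frame
$h_0,h_1$ and a skew form $\varepsilon$, $\varepsilon(h_0,h_1)=1$. We
identify $E$ with $E\otimes h_0=T^{1,0}X$. It carries the form $\sigma$
and a parallel antilinear map $j$ with $j^2=-1$. We scale $\sigma$ so
that the metric is $\sigma\otimes\varepsilon$ and
$\sigma(u,ju)=|u|^2$. The conjugate of $u\in E$ is
$\bar u=ju\otimes h_1$.

The curvature acts trivially on $H$, and on $E$ it has the form
\begin{equation}\label{curv}
R(u\otimes h,v\otimes h')=\varepsilon(h,h')R_{uv},\qquad R_{uv}=R_{vu}.
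\end{equation}
The tensor $\Psi(u,v,w,z)=\sigma(R_{uv}w,z)$ is totally symmetric. It
is real, in the sense that
$\Psi(ju,jv,jw,jz)=\overline{\Psi(u,v,w,z)}$. The second Bianchi
identity says that
\begin{equation}\label{bianchi}
(\nabla_{u\otimes h}\Psi)(v_1,v_2,v_3,v_4)
\ \text{ is symmetric in }u,v_1,v_2,v_3,v_4.
\end{equation}

We write $\langle\cdot,\cdot\rangle$ for the bilinear pairing on
tensors induced by $\sigma$, and $|\cdot|$ for the Hermitian norm. If
$A'(u,\dots)=\overline{A(ju,\dots)}$, then
$\langle A,A'\rangle=\pm|A|^2$. Here and below, the signs $\pm$ in such
identities depend only on the ranks of the tensors and on conventions.
The mean value of a function over a manifold $M$ is denoted by
$\av_M$.

\punkt Since $Z$ is totally geodesic, the pullback of $E$ to $Z$ is an
orthogonal sum $T\oplus N$ of parallel $j$-invariant subbundles, with
$T=T^{1,0}Z$. For $u,v\in T$ the operator $R_{uv}$ preserves this sum,
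so $\Psi(T,T,T,N)=0$. Denote the other components of $\Psi$ by
$$
\Psi_T\in\Sym^4T^*,\qquad F\in\Sym^2T^*\otimes\Sym^2N^*,
$$
$$
C\in T^*\otimes\Sym^3N^*,\qquad S\in\Sym^4N^*.
$$
The first two are the curvatures of $T$ and $N$. Norms are taken with
the arguments in the order shown. For instance,
$|F|^2=\sum|\Psi(e_a,e_b,f_c,f_d)|^2$ for unitary frames $e_a$ of $T$
and $f_c$ of $N$.

\punkt\label{chern} The slopes are mean square curvatures.

\begin{lemma}
There is an absolute constant $\kappa>0$ such that
$$
\nu(X)=\frac{\kappa}{2n}\av_X|\Psi|^2,\qquad
\nu(Z)=\frac{\kappa}{2k}\av_Z|\Psi_T|^2,\qquad
\nu_Z(c_2(N))=\frac{\kappa}{2k}\av_Z|F|^2.
$$
\end{lemma}

\proof For a $(0,2)$-form $\beta$ on $Z$ we have
\begin{equation}\label{trace}
\beta\wedge\bs^{k-1}
=\frac1{2k}\sum_{a=1}^{2k}\beta(\bar e_a,\overline{je_a})\;\bs^k .
\end{equation}
Using this and its conjugate, we get for a $(2,2)$-form $\eta$
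$$
\eta\wedge(\sigma\bs)^{k-1}=\frac1{4k^2}\sum_{a,b}
\eta(e_a,je_a,\bar e_b,\overline{je_b})\;(\sigma\bs)^k.
$$
Let $V$ be $T$ or $N$. The class $c_2(V)$ is represented by a fixed
multiple of $\eta=\tr_V(R\wedge R)$. By \eqref{curv}, the sum above is
then a fixed multiple of $\sum_{a,b}\tr_V(R_{e_ae_b}R_{je_a,je_b})$.
Since $\Psi$ is real, this is $\pm|\Psi_T|^2$ or $\pm|F|^2$
respectively, with the same sign. This proves the last two formulas,
and the first is the case $Z=X$. The case of a K3 surface shows that
$\kappa>0$.
\endproof

\punkt\label{defect} We can now compute the defect in \eqref{ineq}.

\begin{prop}
We have
$$
\nu(X)-\nu_Z\bigl(c_2(Z)+3c_2(N)\bigr)=\frac{\kappa}{2k}\av_Z|C|^2 .
$$
\end{prop}

\proof Define a $(0,1)$-form $\Phi$ on $X$ with values in $\Sym^3E^*$
by $\Phi(\bar u)=\Psi(ju,\cdot,\cdot,\cdot)$. This is the curvature of
the holomorphic bundle $E$, with an index lowered by $\sigma$, so
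$\bar\partial\Phi=0$. The pairing on $\Sym^3E^*$ is holomorphic and
skew. Thus $\Theta=\pm\frac12\langle\Phi\wedge\Phi\rangle$ is a
$\bar\partial$-closed $(0,2)$-form. Since $\Psi$ is real, we can choose
the sign so that
$$
\Theta(\bar u,\overline{ju})=|\Psi(u,\cdot,\cdot,\cdot)|^2
\qquad\text{for all }u\in E.
$$
As $X$ is simple, $\Theta=t\bs+\bar\partial\alpha$ for a constant $t$
and a $(0,1)$-form $\alpha$. Multiply by $\sigma^n\bs^{n-1}$ and
integrate over $X$. Then multiply instead by $\sigma^k\bs^{k-1}$ and
integrate over $Z$. By the Stokes formula and \eqref{trace},
$$
\frac1{2n}\av_X|\Psi|^2=t
=\frac1{2k}\av_Z\sum_{a=1}^{2k}|\Psi(e_a,\cdot,\cdot,\cdot)|^2 .
$$
On the right, $e_a$ is a frame of $T$, while the three free arguments
range over $T\oplus N$. The sum is therefore
$|\Psi_T|^2+3|F|^2+|C|^2$. Apply Lemma~\ref{chern}.
\endproof

This proves \eqref{ineq}, and shows that equality holds if and only if
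$C$ vanishes identically. {\em In Sections~\ref{sec.hol} and
\ref{sec.jets} we assume that $C=0$.}

\section{Holonomy of the normal bundle}\label{sec.hol}

\punkt\label{bochner} Let $V$ be a parallel subbundle of a tensor
product of copies of $E^*$ and $H^*$, pulled back to $Z$. Its curvature
has the form \eqref{curv}. Let $\sum\sigma^{ab}e_a\otimes e_b$ be the
bivector inverse to $\sigma|_T$. For $p,p'\in\{0,1\}$ define an
operator on sections of $V$ by
$$
\square_{pp'}=\sum_{a,b}\sigma^{ab}\,
\nabla^2_{e_a\otimes h_p,\;e_b\otimes h_{p'}} .
$$
Since $\sigma^{ab}$ is skew and $R_{e_ae_b}$ is symmetric, exchanging
the two derivatives gives $\square_{pp'}=-\square_{p'p}$. Thus
$\square_{00}=\square_{11}=0$, and $\square=\square_{01}$ is, up to
sign, one half of the Laplacian $\nabla^*\nabla$. As $Z$ is compact, a
section killed by $\square$ is parallel.

\begin{lemma}
Let $\phi$ be a section of $V\otimes H^*$. If
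$(\nabla_{u\otimes h}\phi)(h')$ is symmetric in $h,h'$ for all
$u\in T$, then $\phi$ is parallel.
\end{lemma}

\proof Put $\phi_p=\phi(h_p)$. The hypothesis reads
$\nabla_{u\otimes h_1}\phi_0=\nabla_{u\otimes h_0}\phi_1$. Hence
$\square_{01}\phi_0=\square_{00}\phi_1=0$ and
$\square_{10}\phi_1=\square_{11}\phi_0=0$.
\endproof

\punkt\label{poisson} We regard sections of $\Sym^4N^*$ as quartic
polynomials on $N$. For $y\in N$, put
$F_y=F(\cdot,\cdot,y,y)\in\Sym^2T^*$ and $Q(y)=\langle F_y,F_y\rangle$.

\begin{lemma}
We have $\square S=\pm3Q$.
\end{lemma}

\proof Let $u,v\in T$ and $y\in N$. Apply the derivative of
\eqref{bianchi}, and then exchange the two derivatives:
\begin{align*}
(\nabla^2_{u\otimes h_0,\,v\otimes h_1}\Psi)(y,y,y,y)
&=(\nabla^2_{u\otimes h_0,\,y\otimes h_1}\Psi)(v,y,y,y)\\
&=(\nabla^2_{y\otimes h_1,\,u\otimes h_0}\Psi)(v,y,y,y)\\
&\qquad-\Psi(R_{uy}v,y,y,y)-3\Psi(v,R_{uy}y,y,y).
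\end{align*}
Contract $u$ and $v$ with $\sigma^{ab}$. Since $Z$ is totally geodesic
and $N$ is parallel, the left-hand side becomes $(\square S)(y)$. The
first two terms on the right are symmetric in $u,v$, by
\eqref{bianchi} and by the symmetry of $\Psi$, so they drop out. As
$C=0$, the vector $R_{uy}y$ lies in $T$, and it is $\sigma$-dual to
$F_y(u,\cdot)$. So the last term gives $\pm3\langle F_y,F_y\rangle$.
\endproof

\punkt\label{linear} We need a fact from linear algebra. Its
hypothesis is Kostant's condition for $\h_\C\oplus W$ to be a Lie
superalgebra \cite{Kos}. Its conclusion corresponds to the well-known
special position of $\mathfrak{osp}(1|2r)$ among Lie superalgebras
(compare \cite{DH}). We give a direct proof. The last step is a
standard argument with transvections, used for example in
\cite[Lemma 2.3]{FWZ}.

\begin{lemma}
Let $(W,\sigma,j)$ be a quaternionic Hermitian vector space, and let
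$\h$ be a subalgebra of the compact Lie algebra $\fsp(W)$. Assume that
$\h$ has an invariant positive definite inner product, with an
orthonormal basis $\xi_l$, such that
\begin{equation}\label{quartic}
\sum_l\sigma(\xi_ly,y)^2=0\qquad\text{for all }y\in W.
\end{equation}
Then $W$ is an orthogonal sum $W_0\oplus W_1\oplus\dots\oplus W_s$ of
$j$-invariant subspaces such that
$\h=\fsp(W_1)\oplus\dots\oplus\fsp(W_s)$.
\end{lemma}

\proof Put $m(y,z)=\sum_l\sigma(\xi_ly,z)\xi_l\in\h_\C$. This map is
symmetric and $\h$-equivariant. Differentiating \eqref{quartic} once
gives $m(y,y)y=0$. Differentiating again gives
\begin{equation}\label{jacobi}
m(y,y)z=-2m(y,z)y .
\end{equation}

Choose a maximal abelian subalgebra $\ft\subset\h$. Let $y\ne0$ be a
vector of weight $\lambda\ne0$. Then $jy$ has weight $-\lambda$, so
$m(y,jy)$ lies in $\ft_\C$, and it is dual to $|y|^2\lambda$. By
\eqref{jacobi},
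$$
m(y,y)\,jy=-2|y|^2(\lambda,\lambda)\,y .
$$
The right-hand side is not zero, since $\lambda$ is imaginary on $\ft$
and the inner product is definite. Hence $m(y,y)\neq0$, and
$\alpha=2\lambda$ is a root. Root spaces are one-dimensional, so $m$
restricts to a complex quadratic form on the weight space $W_\lambda$
with no non-zero isotropic vectors. Therefore $W_\lambda=\C y$.

Let $\lambda'\ne0,\pm\lambda$ be another weight, and put
$\beta=2\lambda'$. The Cartan integers
$\beta(\alpha^\vee)=2\lambda'(\alpha^\vee)$ and
$\alpha(\beta^\vee)=2\lambda(\beta^\vee)$ are both even, and their
product is at most $3$. So they vanish. Thus the weights $\pm\lambda$
take the values $\pm1$ on $\alpha^\vee$, and all other weights vanish
on it. The operator $m(y,y)$ raises this value by $2$, so it kills all
weight spaces except $W_{-\lambda}$. Write $y\cdot z$ for the operator
$w\mapsto\sigma(y,w)z+\sigma(z,w)y$. We have shown that $m(y,y)$ is a
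non-zero multiple of $y\cdot y$. Hence $y\cdot y\in\h_\C$ for every
vector $y$ of non-zero weight.

Let $W_0$ be the space of invariants. Split its orthogonal complement
into mutually orthogonal irreducible modules $W_1,\dots,W_s$. Choose
$y\in W_i$ of non-zero weight. The operator $jy\cdot jy\in\h_\C$ sends
$y$ to a non-zero multiple of $jy$. So $W_i$ meets the irreducible
module $jW_i$, and $W_i=jW_i$. Let $G$ be the connected Lie group with
Lie algebra $\h$. The orbit $Gy$ spans $W_i$. Therefore the analytic
function $\sigma(gy,g'y)$ is non-zero on a dense subset of $G\times G$.
The identity
$$
[z\cdot z,\,z'\cdot z']=4\sigma(z,z')\,z\cdot z'
$$
and continuity now show that $z\cdot z'\in\h_\C$ for all $z,z'\in Gy$.
These operators span $\fsp(W_i)_\C$. Thus $\h$ contains
$\bigoplus_{i\ge1}\fsp(W_i)$. The opposite inclusion holds because $\h$
preserves each $W_i$ and kills $W_0$.
\endproof

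\punkt\label{holonomy} Fix a point $z_0\in Z$, and let
$\h\subset\fsp(N_{z_0})$ be the holonomy algebra of $N$.

\begin{prop}
There is an orthogonal $j$-invariant decomposition
$N_{z_0}=N_0\oplus N_1\oplus\dots\oplus N_s$ with
$\h=\fsp(N_1)\oplus\dots\oplus\fsp(N_s)$.
\end{prop}

\proof The pairing $\langle\cdot,\cdot\rangle$ is definite on the real
subspace of $j$-invariant elements of $\Sym^2T_z$. Let
$R_l\in\fsp(N_z)$ be the values of the curvature of $N$ on an
orthonormal basis of this subspace. They span the real curvature
operators of $N$ at $z$, and
$$
Q(y)=\pm\sum_l\sigma(R_ly,y)^2 .
$$

Let $K$ be the closure of the holonomy group of $N$ at $z_0$. It is
compact and normalizes $\h$. Transport $\sum_lR_l\otimes R_l$ to $z_0$
and average over $K$. The result is a positive semidefinite tensor
$\tau(z)\in\Sym^2\h$. It does not depend on the path, and it is
continuous in $z$. Put $\tau=\av_Z\tau(z)$. A linear form on $\h$ which
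is isotropic for $\tau$ kills all transported curvature operators. By
the Ambrose--Singer theorem it is zero. So $\tau$ is positive definite
and invariant. In other words, $\tau=\sum\xi_l\otimes\xi_l$ for an
orthonormal basis $\xi_l$ of an invariant inner product on $\h$.

The $K$-invariant quartics form a trivial parallel subbundle of
$\Sym^4N^*$. Project the equation of Lemma~\ref{poisson} to this
subbundle and integrate over $Z$. The left-hand side gives zero, so
$\sum\sigma(\xi_ly,y)^2=0$. Now apply Lemma~\ref{linear}.
\endproof

\section{Derivatives of the curvature along the subvariety}
\label{sec.jets}

\punkt\label{invariants} By parallel transport, the $N_i$ define local
subbundles of $N$. The subbundle $N_0$ is defined globally. For the
moment we allow the monodromy to permute the others.

The group $Sp(2r_i,\C)$ has a dense orbit on $N_i$ for $i\ge1$. So a
polynomial on $N_{z_0}$ invariant under $\h$ depends only on the
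component in $N_0$. Consequently,
\begin{equation}\label{noinv}
\text{every parallel section of }\Sym^dN^*\text{ lies in }\Sym^dN_0^*.
\end{equation}

\punkt A tensor in $(E^*)^{\otimes d}\otimes(H^*)^{\otimes m}$ over $Z$
splits into components, obtained by restricting each of its $d$
arguments in $E$ to one of $T,N_0,\dots,N_s$.

\medskip

\defn A component is {\em pure} if all its arguments lie in $N_0$. It
is {\em even} if no argument lies in $N_0$, and each of
$N_1,\dots,N_s$ occurs an even number of times. All other components
are {\em bad}. A tensor is {\em admissible} if its bad components
vanish.

\medskip

The projections to the pure, even and bad parts are defined globally
on $Z$. They are parallel, and they commute with permutations of the
arguments. We note two properties.
\begin{enumerate}
\item The contraction by $\sigma$ of one argument of an admissible
tensor with one argument of another admissible tensor is admissible.
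\item Adding an argument in $T$ turns an even component into an even
one, and turns a pure or bad component into a bad one.
\end{enumerate}

\punkt\label{symmetric} Consider the derivative $\nabla^m\Psi$, taken on
$X$ in all directions and then pulled back to $Z$. It is a section of
$(E^*)^{\otimes(m+4)}\otimes(H^*)^{\otimes m}$. Let $B_m$ be its bad
part and $P_m$ its pure part.

\begin{lemma}
If $B_a=0$ for all $a\le m-2$, then $B_m$ is a section of
$\Sym^{m+4}E^*\otimes\Sym^mH^*$.
\end{lemma}

\proof By the Ricci identity and \eqref{curv}, exchanging two adjacent
derivatives changes $\nabla^m\Psi$ by a sum of terms of one shape. Each
is $\varepsilon$ times a contraction of $\nabla^a\Psi$ with
$\nabla^{a'}\Psi$ along a single pair of arguments in $E$, where
$a+a'=m-2$. These terms are admissible by (a). So $B_m$ is symmetric in
the $m$ arguments $u_i\otimes h^{(i)}$ which come from the derivatives.

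By \eqref{bianchi}, the vector $u_i$ of the innermost derivative can be
exchanged with an argument of $\Psi$, with all the $h^{(i)}$ left in
place. By the symmetry just proved, the same holds in $B_m$ for every
$u_i$. These exchanges generate all permutations of the $m+4$
arguments in $E$. Combining them with the permutations of the pairs
$u_i\otimes h^{(i)}$, we get all permutations of the arguments in $H$.
\endproof

\punkt\label{jets} We come to the induction.

\begin{prop}
For every $m\ge0$ we have $B_m=0$, and $P_m$ is parallel.
\end{prop}

\proof Let $m=0$. The tensor $\Psi_T$ is even. So is $F$, since it takes
values in $\bigoplus_{i\ge1}\fsp(N_i)_\C$. By assumption $C=0$. The
quartic $Q$ is even as well. By Lemma~\ref{poisson}, the bad and pure
parts of $S$ are killed by $\square$, so they are parallel. The bad
part vanishes by \eqref{noinv}.

Let $m\ge1$, and assume the claim for all smaller values.
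Lemma~\ref{symmetric} applies to both $B_m$ and $B_{m+1}$.

The components of $\nabla^m\Psi$ whose outermost derivative is tangent
to $Z$ form the covariant derivative on $Z$ of the section
$\nabla^{m-1}\Psi$. This section is the sum of an even tensor and the
parallel tensor $P_{m-1}$. Its derivative is therefore even. So $B_m$
vanishes when its first argument lies in $T$. Being symmetric, it is a
section of $\Sym^{m+4}N^*\otimes\Sym^mH^*$.

By (b), the covariant derivatives on $Z$ of $B_m$ and $P_m$ consist of
components of $B_{m+1}$. Hence they are symmetric in all their
arguments in $H$. As $m\ge1$, Lemma~\ref{bochner} applies, and $B_m$
and $P_m$ are parallel. By \eqref{noinv}, the tensor $B_m$ is pure. It
is also bad, so it is zero.
\endproof

\section{Proof of the proportionality theorem}\label{sec.proof}

\punkt Part (a) of Theorem~\ref{main} follows from
Proposition~\ref{defect}. Suppose that $Z_0$ is a fixed component of an
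automorphism of order two. Its differential acts by $1$ on $T$ and by
$-1$ on $N$, and preserves $\Psi$. Hence $C=0$, and equality holds in
\eqref{ineq}.

\punkt Conversely, assume that equality holds. Then $C=0$. By
Proposition~\ref{jets}, all the tensors $\nabla^m\Psi$ are admissible at
the image $x\in X$ of the point $z_0$.

The metric of $X$ is Einstein, hence real analytic \cite{DK}. We use two
classical facts about a complete simply connected analytic Riemannian
manifold \cite[II.10, III.9, VI.7]{KN}.
\begin{itemize}
\item Its holonomy algebra at $x$ is spanned by the endomorphisms
obtained by evaluating the tensors $\nabla^mR$, $m\ge0$, at $x$.
\item A linear isometry of the tangent space at $x$ which preserves all
the tensors $\nabla^mR$ is the differential of a global isometry.
\end{itemize}

In an admissible tensor, an argument in $N_0$ never occurs together
with an argument in another summand. By the first fact, the subspace
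$N_0\subset E_x$ is invariant under the holonomy algebra $\fsp(n)$ of
$X$. It is a proper subspace, because $k>0$. Hence $N_0=0$.

Let $\epsilon_i$ act by $-1$ on $N_i$, and by $1$ on the other summands
of $E_x$ and on $H$. It preserves even tensors. By the second fact, it
extends to an isometry of $X$, which we denote by the same letter. This
isometry has order two. It commutes with the quaternions at $x$, hence
everywhere. Since $Z$ is complete and totally geodesic, $Z_0$ is the
union of the geodesics from $x$ which are tangent to $Z$ at $z_0$.
Therefore $\epsilon_i$ fixes $Z_0$ pointwise.

The automorphism $\iota=\epsilon_1\cdots\epsilon_s$ acts by $-1$ on
$N\neq0$. The component of its fixed locus through $x$ is a connected
complex manifold of dimension $2k$ which contains $Z_0$. So it equals
$Z_0$. This proves (b).

\punkt Each $N_i$ is the $(-1)$-eigenbundle of $\epsilon_i$, so it is
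defined globally on $Z$. Thus the holonomy group of $N$ lies in the
connected group $\prod Sp(r_i)$. By Proposition~\ref{holonomy} it is the
whole group.

By \eqref{curv}, the connections on the $N_i$ are Hermite--Einstein of
degree zero. They are irreducible, so the $N_i$ are stable. Moreover,
all holomorphic sections of $N_i$ and of
$\operatorname{Hom}(N_i,N_{i'})$ are parallel (see \cite{Kob} for both
facts). Hence $H^0(Z,N)=0$, and the $N_i$ are pairwise non-isomorphic.

An automorphism which fixes $Z_0$ pointwise is determined by its action
on $N$. This action preserves $\sigma$ and commutes with the holonomy,
so it is $\pm1$ on each $N_i$. The automorphism is therefore a product
of some of the $\epsilon_i$. This proves (c), and with it
Theorem~\ref{main}.
\endproof

\section{Higher characteristic numbers of fixed components}
\label{sec.higher}

\punkt\label{lie} Theorem~\ref{higher} comes from an identity for Lie
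algebras. For a reductive algebra, this identity says that the Weyl
denominator is an eigenfunction of the Laplacian. We need a proof which
uses only tensor operations and the Jacobi identity. We follow the
method of Alekseev and Meinrenken \cite{AM}, which is based on the
classical dynamical Yang--Baxter equation.

Let $\g$ be a complex Lie algebra with an invariant non-degenerate
symmetric form $(\cdot,\cdot)$ and structure tensor
$c\in\Lambda^3\g$. Let $\gamma$ be an automorphism of finite order which
preserves the form, and let $\g_\theta$ be its eigenspace for the
eigenvalue $e^{i\theta}$. Put
$$
j_0(t)=\frac{\sinh(t/2)}{t/2},\qquad
j_\theta(t)=\frac{\sinh((t+i\theta)/2)}{\sinh(i\theta/2)}
\quad(\theta\not\equiv0\bmod2\pi).
$$
Define a power series in $x\in\g_0$ by
$$
J(x)=\exp\Bigl(\frac12\sum_\theta\tr_{\g_\theta}\log j_\theta(\ad x)\Bigr).
$$

\begin{lemma}
If $\Delta$ is the Laplacian of $\g_0$, then
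$\Delta J=-\frac1{24}(c,c)\,J$, where $(c,c)$ is computed in
$\g^{\otimes3}$.
\end{lemma}

\proof Put $f_\theta=j_\theta'/j_\theta$, and let $f$ be the operator
equal to $f_\theta(\ad x)$ on $\g_\theta$. It is skew, because
$f_\theta(-t)=-f_{-\theta}(t)$.

Let $t_1,t_2,t_3$ denote the action of $\ad x$ on the three factors of
$\g^{\otimes3}$. Let $\varphi$ be a power series in the $t_p$, which may
depend on the summand
$\g_{\theta_1}\otimes\g_{\theta_2}\otimes\g_{\theta_3}$. Put
$[\varphi]=(\varphi c,c)$. This expression does not change when the
three indices are permuted. Since $c$ is invariant, we may assume
inside the brackets that
\begin{equation}\label{sums}
\theta_1+\theta_2+\theta_3\equiv0\bmod 2\pi,\qquad t_1+t_2+t_3=0 .
\end{equation}
Write $f_p=f_{\theta_p}(t_p)$. Let $\delta_p$ be $1$ if
$\theta_p\equiv0$, and $0$ otherwise.

Take an orthonormal basis $e_a$ of $\g$, and put
$w=\sum_a[e_a,fe_a]$. This vector is $\gamma$-invariant, so it lies in
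$\g_0$. For $\xi\in\g_0$ we have
$$
\partial_\xi\log J=\tfrac12\tr(f\ad\xi)=-\tfrac12(w,\xi).
$$
The Jacobi identity for $e_a,fe_a,e_b$, paired with $fe_b$, gives
$(w,w)=2[f_1f_2]$. Next,
$$
\partial_\xi(\ad x)^m=\sum_{l+l'=m-1}(\ad x)^l\,\ad\xi\,(\ad x)^{l'}.
$$
Since $\ad x$ is skew, this gives
$$
\Delta\log J=-\tfrac12\operatorname{div}w
=-\frac12\Bigl[\delta_3\,\frac{f_1+f_2}{t_1+t_2}\Bigr].
$$
The fraction is a power series when $\theta_2\equiv-\theta_1$. Now
$\Delta J/J=\Delta\log J+\frac14(w,w)$. Symmetrizing, we obtain
$$
\frac{\Delta J}{J}=\frac16\Bigl[\,\sum_{\rm cyclic}
\Bigl(f_1f_2-\delta_3\frac{f_1+f_2}{t_1+t_2}\Bigr)\Bigr].
$$

Put $g_p=f_p+\delta_p/t_p=\frac12\coth((t_p+i\theta_p)/2)$. Under
\eqref{sums}, the cyclic sum equals
$$
\sum_{p<p'}g_pg_{p'}-\sum_{p<p'}\frac{\delta_p\delta_{p'}}{t_pt_{p'}} .
$$
If two of the $\delta_p$ equal $1$, then so does the third, so the
second sum always vanishes. The first sum is $-\frac14$ by the addition
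formula for $\coth$.
\endproof

\punkt We transfer this to $X$ by the dictionary of Kapranov
\cite{Kap}; see also \cite{RoW}. Declare the sections of $E$ to be odd.
Then $\sigma$ becomes a supersymmetric form. The curvature, viewed as a
$(0,1)$-form with values in $\Sym^2E^*\otimes E$, becomes an even
super-skew bracket with coefficients in the Dolbeault algebra, and
$\sigma$ is invariant for it. The bracket is $\bar\partial$-closed, and
it satisfies the Jacobi identity up to a $\bar\partial$-exact tensor.
So any identity deduced from the Jacobi identity by tensor operations
with holomorphic coefficients holds in Dolbeault cohomology, with the
usual sign rule.

Let $Z$ be a fixed component of an automorphism $\gamma$, and restrict
everything to $Z$. The projections to the eigenbundles of $\gamma$ are
holomorphic, $\gamma$ preserves the bracket, and $\g_0$ corresponds to
$T$. Thus the proof of Lemma~\ref{lie} applies. Its terms translate as
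follows.
\begin{itemize}
\item Polynomials on $\g_0$ become differential forms on $Z$, and $x$
becomes the tautological $T$-valued $(1,0)$-form. We scale the bracket
so that $\ad x=\frac{i}{2\pi}R$.
\item The trace on an odd bundle is minus the ordinary trace. So $J$
becomes a form which represents $v_\gamma$.
\item The Laplacian becomes a fixed non-zero multiple of the
contraction $\Lambda$ with the bivector inverse to $\sigma|_Z$. We
normalize it by $\Lambda\sigma=k$.
\item The scalar $(c,c)$ becomes a fixed multiple of the restriction to
$Z$ of the form $\Theta$ of \ref{defect}.
\end{itemize}
Hence $\Lambda v_\gamma=\kappa'\,[\Theta]\,v_\gamma$ in the cohomology
of $Z$, for an absolute constant $\kappa'$.

\punkt To identify $\kappa'[\Theta]$, take $\gamma={\rm id}$ and $Z=X$.
The term of lowest degree gives
$\kappa'[\Theta]=\Lambda c_2(X)/24\in H^2(X,\calo)$. Multiply by
$\sigma^n\bs^{n-1}$ and integrate. This shows that
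$\kappa'[\Theta]=\rho\bs$, where $\rho=\nu(X)/24$. So for every $\gamma$
and $Z$ we have
$$
\Lambda v_\gamma=\rho\,\bs\,v_\gamma .
$$

Let $v_l$ be the component of $v_\gamma$ in $H^{2l,2l}(Z)$. Then
$\Lambda^lv_l=\rho^l\bs^l$. A form $\eta$ of holomorphic degree $2l$
satisfies
$$
\eta\wedge\frac{\sigma^{k-l}}{(k-l)!}
=\frac{\Lambda^l\eta}{l!}\wedge\frac{\sigma^k}{k!}.
$$
Therefore
$$
\int_Zv_l\,\frac{(\sigma\bs)^{k-l}}{(k-l)!^2}
=\binom kl\rho^l\int_Z\frac{(\sigma\bs)^k}{k!^2}.
$$
The components of $v_\gamma$ of type $(p,p)$ with $p$ odd do not
contribute to $\int_Zv_\gamma e^{\sigma+\bs}$. Summing over $l$ gives
Theorem~\ref{higher}.
\endproof

\begin{thebibliography}{KMO}

\bibitem[AM]{AM} A. Alekseev, E. Meinrenken, {\em Clifford algebras and
the classical dynamical Yang--Baxter equation}, Math. Res. Lett. 10
(2003).

\bibitem[Be]{Beau} A. Beauville, {\em Vari\'et\'es k\"ahl\'eriennes dont
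la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18
(1983).

\bibitem[BS]{BS} T. Beckmann, J. Song, {\em Second Chern class and
Fujiki constants of hyperk\"ahler manifolds}, arXiv preprint (2022).

\bibitem[CV]{CV} B.-Y. Chen, L. Vanhecke, {\em Isometric, holomorphic
and symplectic reflections}, Geom. Dedicata 29 (1989).

\bibitem[DK]{DK} D. DeTurck, J. Kazdan, {\em Some regularity theorems in
Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981).

\bibitem[DH]{DH} D. \v Z. Djokovi\'c, G. Hochschild, {\em Semisimplicity
of 2-graded Lie algebras, II}, Illinois J. Math. 20 (1976).

\bibitem[EM]{EM} P. Engel, M. Mauri, {\em Hyperk\"ahler SYZ conjecture},
arXiv:2610.12277.

\bibitem[FWZ]{FWZ} J. Fu, S. Wang, Z. Zheng, {\em The second Betti
number of hyperk\"ahler manifolds in high dimensions},
arXiv:2612.20935.

\bibitem[GK]{GK} V. Ginzburg, D. Kaledin, {\em Poisson deformations of
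symplectic quotient singularities}, Adv. Math. 186 (2004).

\bibitem[GHJ]{GHJ} M. Gross, D. Huybrechts, D. Joyce, {\em Calabi--Yau
manifolds and related geometries}, Springer, 2003.

\bibitem[HS]{HS} N. Hitchin, J. Sawon, {\em Curvature and characteristic
numbers of hyperk\"ahler manifolds}, Duke Math. J. 106 (2001),
arXiv:math/9908114.

\bibitem[KV1]{KV1} D. Kaledin, M. Verbitsky, {\em Trianalytic
subvarieties of generalized Kummer varieties}, arXiv:math/9801038.

\bibitem[KV2]{KV2} D. Kaledin, M. Verbitsky, {\em Partial resolutions of
Hilbert type, Dynkin diagrams, and generalized Kummer varieties},
arXiv:math/9812078.

\bibitem[KMO]{KMO} L. Kamenova, G. Mongardi, A. Oblomkov, {\em Symplectic
involutions of $K3^{[n]}$ type and Kummer $n$ type manifolds}, Bull.
Lond. Math. Soc. 54 (2022).

\bibitem[Ka]{Kap} M. Kapranov, {\em Rozansky--Witten invariants via
Atiyah classes}, Compositio Math. 115 (1999).

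\bibitem[Kb]{Kob} S. Kobayashi, {\em Differential geometry of complex
vector bundles}, Princeton Univ. Press, 1987.

\bibitem[KN]{KN} S. Kobayashi, K. Nomizu, {\em Foundations of
differential geometry, I}, Interscience, 1963.

\bibitem[Ko]{Kos} B. Kostant, {\em The Weyl algebra and the structure of
all Lie superalgebras of Riemannian type}, Transform. Groups 6 (2001).

\bibitem[Ku]{Kur} N. Kurnosov, {\em Absolutely trianalytic tori in the
generalized Kummer variety}, Adv. Math. 298 (2016).

\bibitem[MVZ]{MVZ} S. M\"uller-Stach, E. Viehweg, K. Zuo, {\em Relative
proportionality for subvarieties of moduli spaces of K3 and abelian
surfaces}, Pure Appl. Math. Q. 5 (2009).

\bibitem[NW]{NW} M. Nieper-Wi{\ss}kirchen, {\em Hirzebruch--Riemann--Roch
formulae on irreducible symplectic K\"ahler manifolds}, J. Algebraic
Geom. 12 (2003).

\bibitem[RoW]{RoW} J. Roberts, S. Willerton, {\em On the
Rozansky--Witten weight systems}, Algebr. Geom. Topol. 10 (2010).

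\bibitem[RW]{RW} L. Rozansky, E. Witten, {\em Hyper-K\"ahler geometry and
invariants of three-manifolds}, Selecta Math. 3 (1997).

\bibitem[Sa]{Saw} J. Sawon, {\em Rozansky--Witten invariants of
hyperk\"ahler manifolds}, thesis, arXiv:math/0404360.

\bibitem[SV]{SV} A. Soldatenkov, M. Verbitsky, {\em $k$-symplectic
structures and absolutely trianalytic subvarieties in hyperk\"ahler
manifolds}, J. Geom. Phys. 92 (2015).

\bibitem[V1]{VerTrian} M. Verbitsky, {\em Tri-analytic subvarieties of
hyperkaehler manifolds}, Geom. Funct. Anal. 5 (1995).

\bibitem[V2]{VerSubvar} M. Verbitsky, {\em Deformations of trianalytic
subvarieties of hyperk\"ahler manifolds}, Selecta Math. 4 (1998).

\bibitem[V3]{VerDesing} M. Verbitsky, {\em Hypercomplex varieties},
Comm. Anal. Geom. 7 (1999).

\end{thebibliography}

\end{document}
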